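\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rec}{\operatorname{rec}}

\newtheorem{theorem}{Theorem}[section]
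\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The density of solubility of the $\zeta_3$-Pell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\bQ(\zeta_3)$, and consider the cyclic cubic extensions of $K$, unramified above $3$, from which $\zeta_3$ is a norm. Knight and Xiao bounded the proportion in which $\zeta_3$ is the norm of a unit between $0.639\ldots$ and $3/4$. We prove that this proportion converges, and we determine the limit, which is $0.66871\ldots$. In particular the direct analogue of Stevenhagen's conjecture, which predicts $0.72199\ldots$, is false. We also determine the density for every possible ramification above $3$.
\end{abstract}

\maketitle

\section{Introduction}

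The negative Pell equation asks for a unit of norm $-1$ in a real quadratic field. Stevenhagen \cite{Ste} predicted how often such a unit exists when there is no local obstruction. Fouvry and Kl\"uners \cite{FK} bounded this proportion away from $0$ and $1$, and Koymans and Pagano \cite{KP} proved the prediction. Knight and Xiao \cite{KX} raised the corresponding question for cubic extensions, and we answer it here.

Let $\zeta=\zeta_3$ be a primitive cube root of unity, $K=\bQ(\zeta)$ and $\lambda=1-\zeta$. The \emph{$\zeta_3$-Pell equation} of a cyclic cubic extension $L/K$ is
\[N_{L/K}(u)=\zeta,\qquad u\in\mathcal{O}_L .\]
There is a solution $u\in L$ exactly when every ramified prime other than $\lambda$ has norm $1$ modulo $9$. Let $S_\lambda(X)$ be the set of such $L$ with $N_{K/\bQ}(D_{L/K})<X$, and let $S(X)$ consist of those unramified at $\lambda$. A superscript $\zeta_3$ denotes the subset on which the $\zeta_3$-Pell equation is soluble. Put
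\begin{equation}\label{constants}
\beta=\prod_{i\ge0}\bigl(1-3^{-2i-1}\bigr),\qquad
z_i=\beta\sum_{k\ge0}\frac{3^{-k^2-2ik}}{(9-1)(9^2-1)\cdots(9^k-1)}\quad(i\in\bZ).
\end{equation}
The main theorem of \cite{KX} places the lower and upper limits of $|S^{\zeta_3}(X)|/|S(X)|$ between $\beta=0.63900\ldots$ and $3/4$. We know of no later improvement. Our main theorem evaluates the limit.

\begin{theorem}\label{Main}
We have
\[\lim_{X\to\infty}\frac{|S^{\zeta_3}(X)|}{|S(X)|}=\delta,\qquad\text{where}\quad \delta=2-2z_0=0.66871\ldots.\]
\end{theorem}

The proof is unconditional and is completed in Section \ref{Proof}. We do not estimate the rate of convergence. Stevenhagen's model would give $2-2\beta=0.72199\ldots$, which amounts to keeping only the first term of the series $z_0$. Knight and Xiao doubted this value on numerical grounds, and Theorem \ref{Main} confirms their doubt. The reason is that the second R\'edei pairing is alternating. Ramification at $\lambda$ is treated in Theorem \ref{Main2}: the density in $S_\lambda(X)$ is $0.66831\ldots$, where \cite{KX} had the bounds $91\beta/93$ and $95/124$.

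The argument has three parts. In Section \ref{Genus} we attach to $L$ a Hermitian matrix which decides solubility. Its entries lie in a ring that records a cubic character and its Tate twist simultaneously. In Sections \ref{Governing} and \ref{Distribution} we prove that this matrix is equidistributed for Haar measure. Sections \ref{Proof} and \ref{Differences} compute the resulting probabilities.

Several ideas are borrowed. Comparing fields along boxes of primes is Smith's method \cite{Smi}, whose theorem on class groups excludes base fields containing the relevant roots of unity. The repeated use of Cauchy--Schwarz in Section \ref{Governing} comes from Koymans and Smith \cite{KS}; its higher-dimensional form appears in work of Koymans, Pagano and Shusterman \cite{KPS}, who credit it to Smith. The use of Koch's presentations \cite{Koch} and of Milnor invariants to study class groups is due to Morishita \cite{Mor}; see \cite{AMM} for the field $K$. Symmetries of class groups caused by roots of unity were studied by Lipnowski, Sawin and Tsimerman \cite{LST}, and a general duality formalism is in \cite{MS}. We do not assume any result of \cite{KX}.

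\section{Genus theory and R\'edei matrices}\label{Genus}

This section reduces the $\zeta_3$-Pell equation to linear algebra. Homomorphisms and cocycles are continuous, and subgroups are closed.

\subsection{A presentation of the Galois group}
A prime ideal of $K$ of norm $1$ modulo $9$ has a unique generator $\pi\equiv1\pmod{\lambda^3}$. Let $\cP$ be the set of these generators. Our fields are the $L=K(\sqrt[3]\alpha)$ with
\[\alpha=\zeta^a\lambda^b\prod_{\pi\in\cP}\pi^{a_\pi}\ne1,\qquad a,b,a_\pi\in\{0,1,2\},\]
and each field occurs twice. The \emph{type} of $\alpha$ is its class in $K_\lambda^\times/K_\lambda^{\times3}$. It lies in the group of order $27$ generated by $\zeta$, $\lambda$ and $\eta=1+\lambda^3$, and $K_\lambda(\sqrt[3]\eta)$ is unramified. The types $\zeta^{\pm1}$ are \emph{special}, and the other $25$ are \emph{ordinary}. We fix a type.

Write $\chi_\gamma$ for the $\bF_3$-valued Kummer character of $\gamma$, and $\kappa$ for the $3$-adic cyclotomic character. Let $G_v$ be the Galois group of the maximal pro-$3$ extension of $K_v$. For $\pi\in\cP$ it has an inertia generator $\tau_\pi$, a Frobenius generator $F_\pi$, and the single relation $\rho_\pi=1$, where
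\[\rho_v=F_v\tau_vF_v^{-1}\tau_v^{-q_v},\qquad q_\pi=N\pi .\]
We use the same notation for $v=\lambda$, with $q_\lambda=1$.

\begin{lemma}\label{local}
The group $G_\lambda$ has generators $x,s,\tau_\lambda,F_\lambda$ with the single relation $\rho_\infty\rho_\lambda=1$, where $\rho_\infty=sxs^{-1}x^{-4}$, such that:
\begin{enumerate}
\item[(a)] $\kappa(s)=4$, $\kappa$ is trivial on the other generators, and $x=\rec_\lambda(\zeta)^{\pm1}$ in $G_\lambda^{\rm ab}$;
\item[(b)] $\tau_\lambda$ lies in the inertia group;
\item[(c)] for an ordinary type $\chi_\alpha(s)=0$, and for an unramified type the inertia group is normally generated by $x,s,\tau_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_\lambda$ is a Demushkin group of rank $4$ whose abelianization has torsion of order $3$. Such a group is unique \cite{Lab}, so it has a presentation of this form. In any such presentation $x$ generates the torsion of $G_\lambda^{\rm ab}$. By Kummer theory $H^1(G_\lambda,\bZ_3(1))$ surjects onto $H^1(G_\lambda,\mu_3)$, so a cocycle with values in $\bZ_3(1)$ can take arbitrary values on the generators. Evaluating these cocycles on the relation gives (a).

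For $t\in\bZ_3$, the following substitutions preserve the relator up to conjugacy:
\[F_\lambda\mapsto F_\lambda\tau_\lambda^t;\qquad \tau_\lambda\mapsto\tau_\lambda F_\lambda^t;\qquad (s,\tau_\lambda)\mapsto\bigl((x^{-4}F_\lambda)^ts,\,(x^{-4}F_\lambda)^t\tau_\lambda\bigr).\]
Let $\nu$ be a homomorphism to $\bZ_3$ or $\bF_3$ which kills $x$ and is not a multiple of $\chi_\zeta$ modulo $3$. The first substitution can make $\nu(F_\lambda)$ a unit. The second can then make $\nu(\tau_\lambda)=0$, or the third can make $\nu(s)=0$. For an ordinary type we first arrange $\nu(s)=0$, where $\nu$ is the unramified surjection onto $\bZ_3$ if the type is unramified, and $\nu=\chi_\alpha$ otherwise. For every type we then arrange (b) by the first two substitutions, which do not move $s$.
\end{proof}

The characters $\chi_\zeta,\chi_\lambda,\chi_\eta$ of $G_\lambda$ are independent and kill $x$. Hence $\chi_\lambda(\tau_\lambda)\neq0$ and $\chi_\eta(F_\lambda)\ne0$.

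Fix $X$ and let $P=\{\pi\in\cP:N\pi\le X\}$. Let $G$ be the Galois group of the maximal pro-$3$ extension of $K$ unramified outside $P\cup\{\lambda\}$. One presentation of $G$ will serve for all $\alpha$ of our type with prime factors in $P\cup\{\lambda\}$. The characters $\chi_\zeta,\chi_\lambda,\chi_\pi$ form a basis of $H^1(G,\bF_3)$, so $s,\tau_\lambda$ and the $\tau_\pi$ generate $G$ minimally. Write $G=\fF/\fN$, where $\fF$ is the free pro-$3$ group on these generators.

Since $K$ has class number one, $H^2(G,\bF_3)$ embeds in the sum of the $H^2(G_v,\bF_3)$ over $v\in P\cup\{\lambda\}$, and the local invariants of a global class sum to zero \cite[(8.3.11)]{NSW}. Transgression identifies $H^2(G,\bF_3)$ with the dual of $\fN/\fN^3[\fN,\fF]$, and evaluation at a lifted local relator is the local invariant up to sign. At $\pi$ this sign is a fixed multiple of $\chi_\pi(\tau_\pi)$, as one sees on the cup product of $\chi_\pi$ with the unramified character. We take $\chi_\pi(\tau_\pi)=\epsilon$ for all $\pi$, with $\epsilon=\pm1$ chosen so that all the signs agree with the one at $\lambda$.

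\begin{proposition}\label{presentation}
Fix an ordering of $P$. There are lifts of $x$ and of the $F_v$ to $\fF$, and exponents $c_\pi\in1+3\bZ_3$, such that the $\rho_\pi$ normally generate $\fN$ and
\begin{equation}\label{identity}
\rho_\infty\,\rho_\lambda\prod_{\pi\in P}\rho_\pi^{c_\pi}=1\quad\text{in }\fF .
\end{equation}
\end{proposition}

\begin{proof}
We use successive approximation, as in \cite{Lab}. Put $\fN_1=\fN$ and $\fN_{i+1}=\fN_i^3[\fN_i,\fF]$. By the preceding paragraph, for any lifts the $\rho_\pi$ span $\fN_1/\fN_2$, and the left side of \eqref{identity} lies in $\fN_2$.

Suppose that it lies in $\fN_{i+1}$, and let $n\in\fN_i$. Replacing $F_v$ by $F_vn$, or $x$ by $nx$, or $c_\pi$ by $c_\pi+3^i$, multiplies it modulo $\fN_{i+2}$ by
\[[n,\tau_v],\qquad [s,n]n^{-3},\qquad \rho_\pi^{3^i}\]
respectively. Here we used that $x$ lies in the Frattini subgroup of $\fF$. These elements span $\fN_{i+1}/\fN_{i+2}$. Indeed, the first two kinds span it together with the cubes of elements of $\fN_i$. On the graded quotients, cubing is additive and commutes with taking commutators. By induction on $i$, the only cubes needed are therefore the $\rho_\pi^{3^i}$. So we can move the product into $\fN_{i+2}$. The corrections converge, and $\bigcap\fN_i=1$.
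\end{proof}

Put $c_\lambda=1$ and write $q_v=4^{3k_v}$ with $k_v\in\bZ_3$. Applying $\kappa$ shows that the exponent sum of $s$ is $3k_v$ in $F_v$ and $0$ in $x$. Let $l_{vv'}\in\bF_3$ be the exponent sum of $\tau_{v'}$ in $F_v$. Then $l_{v\pi}=\epsilon\chi_\pi(F_v)$. Thus $\zeta^{\epsilon l_{\pi'\pi}}=(\pi/\pi')_3$ for $\pi'\neq\pi$. Also $l_{\lambda\pi}$ is a fixed nonzero multiple of the exponent of $\eta$ in the class of $\pi$ at $\lambda$. By the product formula it is then a fixed nonzero multiple of the exponent of $(\lambda/\pi)_3$.

\subsection{Genus theory}
Let $R=\bZ_3[\xi]$, where $\xi$ is a primitive cube root of unity, and put $\varpi=\xi^{-1}-\xi$. Then $\varpi^2=-3$, $\bar\varpi=-\varpi$ and $\xi\equiv1+\varpi\pmod 3$. Put
\[\Lambda=\{(a,b)\in R\times R:a\equiv b \bmod 3\},\qquad y=(0,3),\qquad (a,b)^\dagger=(\bar b,\bar a).\]
The ring $\Lambda=R\oplus Ry$ is local with maximal ideal $\fm=(\varpi,y)$. We have $y^2=3y$, $y^\dagger=3-y$ and $\fm^2=\varpi\fm$. On matrices, $\dagger$ includes transposition. We regard $R$ and $D=R[1/3]/R$ as $\Lambda$-modules through the first coordinate.

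Let $\chi=\xi^{\chi_\alpha}$ and $\Psi=(\chi,\chi\kappa):\fF\to\Lambda^\times$. Then
\[\Psi\Psi^\dagger=\kappa,\qquad\Psi(s)=\chi(s)(1+y),\qquad\Psi(x)=1,\qquad\Psi(F_v)\equiv\chi(F_v)\bmod 3\Lambda .\]
Put $e_v=\chi_\alpha(\tau_v)$ and $T=\{v\in P\cup\{\lambda\}:e_v\ne0\}$. We ignore the one field with $T$ empty.

By a \emph{cocycle} we mean a map $\phi$ from $\fF$ to a $\Lambda$-module with $\phi(gh)=\phi(g)+\Psi(g)\phi(h)$, such that $\phi(\tau_v)=0$ for $v\notin T$. Cocycles have free coordinates $u_v$, $v\in T\cup\{\infty\}$, given by
\[\phi(\tau_v)=\frac{\xi^{e_v}-1}{\varpi}\,u_v,\qquad\phi(s)=u_\infty .\]
Define linear forms in these coordinates, with coefficients in $\Lambda$, by
\begin{equation}\label{forms}
\begin{gathered}
w_v=c_v\frac{1-\xi^{e_v}}{\varpi}\Bigl(\phi(F_v)-\frac{\Psi(F_v)-1}{\varpi}u_v\Bigr)\quad(v\in T),\\
w_\infty=\Psi(s)\phi(x),\qquad w_*=\phi(F_\lambda).
\end{gathered}
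\end{equation}
The cocycle rule gives $c_v\phi(\rho_v)=\varpi w_v$ for $v\in T$, $\phi(\rho_v)=0$ for the other primes, and $\phi(\rho_\infty)=(\Psi(s)-4)\phi(x)$. So \eqref{identity} implies
\begin{equation}\label{linear}
(\Psi(s)-4)\phi(x)+\sum_{v\in T}c_v\phi(\rho_v)=0 .
\end{equation}

\begin{theorem}\label{criterion}
View the forms \eqref{forms} over $R$. Let $\cR$ be the span of the $w_v$ for $v\in T\cup\{\infty\}$, together with $u_\infty$ if the type is ordinary and $w_*$ if it is special. The $\zeta_3$-Pell equation is soluble if and only if $w_\infty\in\varpi\cR$.
\end{theorem}

\begin{proof}
Let $\sigma$ generate $\Delta=\Gal(L/K)$, with $\chi(\sigma)=\xi$. Let $\Cl^\circ$ be the quotient of $\Cl(L)\otimes\bZ_3$ by the classes of the ramified primes. It is an $R$-module, since $K$ has class number one.

Choose $\gamma\in L$ of norm $\zeta$. At each place $v$ of $K$ choose a unit $\gamma_v\in L\otimes K_v$ of norm $\zeta$; at ramified and infinite places $\gamma$ itself will do. By Hilbert's Theorem 90, $\gamma/(\gamma_v)_v=a^{\sigma-1}$ for an id\`ele $a$. Its ideal $\fa$ satisfies $\fa^{\sigma-1}=(\gamma)$. The elements of norm $\zeta$ are the $\gamma/b^{\sigma-1}$, and such an element is a unit exactly when $\fa/(b)$ is $\sigma$-invariant. The class of $\fa$ is invariant, hence killed by $3$. So the equation is soluble if and only if $[\fa]=0$ in $\Cl^\circ$.

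Call a cocycle $G_v\to D$ \emph{good} if it vanishes on inertia, when $v$ is unramified in $L$, and if it is a coboundary, when $v$ is ramified. Good cocycles form a divisible group. At $\pi\in T$ goodness means $w_\pi=0$, and at $\pi\in P\setminus T$ it means $\phi(\tau_\pi)=0$. By Lemma \ref{local}, goodness at $\lambda$ consists of three conditions:
\begin{itemize}
\item $\phi(x)=0$;
\item $w_\lambda=0$ if $\lambda\in T$, and $\phi(\tau_\lambda)=0$ otherwise;
\item $\phi(s)=0$ for an ordinary type, and $\phi(F_\lambda)=0$ for a special type.
\end{itemize}
A $D$-valued cocycle killed by $\varpi\cR$ vanishes on every $\rho_\pi$, so it descends to $G$. Thus the cocycles killed by $\cR$ are exactly the everywhere good cocycles of $G$.

On restriction to $L$, an everywhere good cocycle gives an $R$-linear map $\Cl^\circ\to D$. Every such map arises. Indeed, the class field of $\Cl^\circ$ has Galois group $\Cl^\circ\rtimes\Delta$ over $K$, its decomposition groups at ramified primes map isomorphically to $\Delta$, and $H^1(\Delta,D)=0$.

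Now let $\phi$ be killed by $\varpi\cR$, and let $\omega$ be the id\`ele class character of $L$ obtained by restricting $\phi$. The cocycle $(\xi-1)\phi$ is everywhere good, and every such cocycle has this form. We have
\[\bigl((\xi-1)\omega\bigr)([\fa])=\omega(a^{\sigma-1})=-\sum_v\omega(\gamma_v).\]
On $G_v$ write $\phi$ as a good cocycle plus a homomorphism $\phi_v:G_v\to D[\varpi]$. The good summand contributes nothing to $\omega(\gamma_v)$. Since $\xi$ acts trivially on $D[\varpi]$, the other summand contributes $\phi_v(\rec_v\zeta)$. This vanishes for $v\ne\lambda$, because either $\phi_v$ is unramified or $\zeta$ is a cube in $K_v$. At $\lambda$ it equals $\pm\phi(x)$.

So $[\fa]=0$ if and only if $w_\infty$ vanishes on all $D$-valued cocycles killed by $\varpi\cR$. By duality this means $w_\infty\in\varpi\cR$.
\end{proof}

\subsection{R\'edei matrices}\label{Redei}
Let $v_0\in T$ have largest norm, and put $T'=T\setminus\{v_0\}$. From now on we impose $u_{v_0}=0$. Let $A$ be the square matrix over $\Lambda$, indexed by $T'\cup\{\infty\}$, such that $w=Au$.

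\begin{lemma}\label{symmetry}
We have $A-A^\dagger=A^\dagger\Gamma A$ for a matrix $\Gamma$ over $\fm$. The entry $\Gamma_{vv'}$ depends only on $v,v',v_0$ and their exponents in $\alpha$.
\end{lemma}

\begin{proof}
Let $\phi,\phi'$ be $\Lambda$-valued cocycles with coordinates $u,u'$ and forms $w,w'$. Put $\psi=\phi'^\dagger$. Since $\fF$ is free, there is a representation
\[g\longmapsto\begin{pmatrix}\kappa(g)&\Psi(g)\psi(g)&h(g)\\0&\Psi(g)&\phi(g)\\0&0&1\end{pmatrix}\]
with $h=0$ on the generators. It kills $\rho_v$ for primes $v\notin T$. We claim that
\begin{align*}
h(\rho_\infty)&=u'^\dagger_\infty w_\infty-w'^\dagger_\infty u_\infty+\bigl(10-4\Psi(s)^\dagger\bigr)\psi(x)\phi(x),\\
c_vh(\rho_v)&=u'^\dagger_vw_v-w'^\dagger_vu_v+\frac{c_v\psi(\rho_v)\phi(\rho_v)}{1-\xi^{-e_v}}\qquad(v\in T).
\end{align*}
The first formula is a direct multiplication. For the second, invert $3$ and conjugate by a unipotent matrix with superdiagonal $(-u_v'^\dagger/\varpi,\,u_v/\varpi)$. This subtracts $(u_v'^\dagger\phi(\rho_v)+\psi(\rho_v)u_v)/\varpi$ from $h(\rho_v)$, and it clears the superdiagonal of $\tau_v$. The corner entry of $\tau_v$ then cancels from $\rho_v$, because $\kappa(F_v)=q_v$. So $\rho_v$ becomes the commutator of $F_v$ with $\operatorname{diag}(1,\xi^{e_v},1)$, whose corner entry is $\psi(\rho_v)\phi(\rho_v)/(1-\xi^{-e_v})$.

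By \eqref{identity}, $h(\rho_\infty)+\sum c_vh(\rho_v)$ is a combination of the products $\psi(\rho_v)\phi(\rho_{v'})$, with a coefficient in $\bZ_3$ depending only on $v,v'$. Eliminate $\phi(\rho_{v_0})$ and $\psi(\rho_{v_0})$ by \eqref{linear}. Each remaining $\phi(\rho_v)$ is $w_v$ times an element of $\fm$. Since $\varpi^{-1}\fm^2=\fm$ and $10-4\Psi(s)^\dagger\in\fm$, we obtain $u'^\dagger w-w'^\dagger u=w'^\dagger\Gamma w$ with $\Gamma$ as stated.
\end{proof}

The \emph{R\'edei matrix} $M_L$ is the reduction modulo $\fm$ of the $T'\times T'$ block of $A$. It is symmetric by Lemma \ref{symmetry}, and \eqref{forms} gives
\begin{equation}\label{entries}
(M_L)_{vv'}=-e_ve_{v'}l_{vv'}\quad(v\ne v'),\qquad (M_L)_{vv}=\sum_{v'\in T\setminus\{v\}}e_ve_{v'}l_{vv'} .
\end{equation}
For a special type let $\BA$ be $A$ with the row $w_*$ appended. On $T'$ this row reduces to $h=(e_vl_{\lambda v})_v$. For an ordinary type let $\BA=A$; everything said below about the row $*$ is then to be omitted.

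Modulo $\varpi$, the cocycle with $u_\infty=1$ and all other coordinates $0$ takes the value $((1+y)^n-1)/y$ on an element with exponent sum $n$ in $s$. This vanishes when $3\mid n$. So the column $\infty$ of $\BA$ is divisible by $\varpi$. Since $A=A^\dagger(1+\Gamma A)$, so is the row $\infty$.

Let $m$ be the corank of $M_L$. By a fixed rule depending only on $M_L$, choose $Q\subset T'$ of size $m$ such that the principal minor on $T'\setminus Q$ is nonzero. Let $B$ and $\BB$ be the Schur complements of this block in $A$ and $\BA$. Thus $\BB=U\BA V$, where the columns of $V$ solve the equations $w_v=0$ for $v\in T'\setminus Q$, and $U$ is the corresponding row elimination. The entries of $U$ and $V$ linking $\infty$ to another index are divisible by $\varpi$.

By the symmetry of $M_L$, the row $v$ of $V$ and the column $v$ of $U$ have the same reduction $a_v\in\bF_3^Q$ on $Q$. Let $g_v$ be the reduction of $U_{*v}$. We call $(a_v,g_v)$ the \emph{pattern} of $v\in T'$. The $m$ coordinates of $(a_v)_v$ form a basis of $\ker M_L$, and $M_Lg+h$ is supported on $Q$.

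The matrix $B$ has entries in $\fm$. Lemma \ref{symmetry} gives $B-B^\dagger=B^\dagger\Gamma_QB$, where $\Gamma_Q$ is the block of $\Gamma$ on $Q\cup\{\infty\}$. The same equation holds with $\Gamma'=(\Gamma_Q-\Gamma_Q^\dagger)/2$. Hence
\begin{equation}\label{defH}
H=B-\tfrac12B^\dagger\Gamma'B
\end{equation}
satisfies $H=H^\dagger$. Let $\BH$ be $H$ with the row $*$ of $\BB$ appended. Then $\BH$ lies in the compact group
\[\cH_m=\{H\in M_{m+1}(\fm):H=H^\dagger,\ \varpi\text{ divides the column }\infty\}\times(\Lambda^m\times\varpi\Lambda),\]
where the second factor is the row $*$ and is present only for special types.

\begin{corollary}\label{matrixcriterion}
View $\BH$ over $R$, and for an ordinary type delete its column $\infty$. The $\zeta_3$-Pell equation is soluble if and only if the row $\infty$ lies in $\varpi$ times the span of the other rows.
\end{corollary}

\begin{proof}
The $R$-valued cocycle $(\chi-1)/\varpi$ is killed by $\cR$ and has $u_{v_0}=1$. So we may impose $u_{v_0}=0$ in Theorem \ref{criterion}. By \eqref{linear}, $w_{v_0}$ is a redundant generator of $\cR$. The $w_v$ with $v\in T'\setminus Q$ are independent modulo $\varpi$, while $\varpi\mid w_\infty$, so we may restrict to their common kernel. For an ordinary type the same reasoning allows us to impose $u_\infty=0$. Passing from $B$ to $H$ is a row operation congruent to $1$ modulo $\varpi$, which does not affect the criterion. Finally, a term in $\varpi Rw_\infty$ can be moved to the left side.
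\end{proof}

\begin{lemma}\label{corner}
We have $H_{\infty\infty}\equiv\varpi y\sum_{v\in T}e_vk_v\pmod{\varpi^2\Lambda}$.
\end{lemma}

\begin{proof}
The row and column $\infty$ are divisible by $\varpi$, so $H_{\infty\infty}\equiv A_{\infty\infty}$. The ring $\Lambda/3$ is a quotient of $(R/3)[[y]]$, to which $\Psi$ lifts with $\Psi(s)=\chi(s)(1+y)$. Over this ring take the cocycle with $\phi(s)=1$ and all $\phi(\tau_v)=0$. Then $\phi(\rho_v)=-e_v\varpi\phi(F_v)$, and \eqref{linear} reads
\[(\Psi(s)-4)\phi(x)=\varpi\sum_ve_v\frac{(1+y^3)^{k_v}-1}{y}.\]
Since $\Psi(s)-4\equiv y\pmod\varpi$, we get $\phi(x)\equiv\varpi y\sum e_vk_v\pmod{y^2}$.
\end{proof}

\section{Governing fields}\label{Governing}

The entries of $\BA$ are built from Milnor symbols of the primes dividing $\alpha$. These symbols depend on our choices, but suitable alternating sums of them are governed by Frobenius elements. We use this to prove that they oscillate.

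\begin{lemma}\label{Cheb}
Let $E/K$ be a Galois $3$-extension of bounded degree, unramified outside an ideal of norm $q\geq3$. Let $\Phi$ be a bounded class function on $\Gal(E/K)$ with mean $\bar\Phi$. There are constants $c,C>0$ such that, for $\log t\ge C(\log q)^2$,
\[\sum_{N\fp\le t}\Phi(\operatorname{Frob}_\fp)=\bar\Phi\Li(t)+O\bigl(te^{-c\sqrt{\log t}}\bigr).\]
\end{lemma}

\begin{proof}
The logarithm of the discriminant of $E$ is $O(\log q)$. So this is the theorem of Lagarias and Odlyzko \cite{LO}, apart from the term of a possible exceptional zero. By Stark \cite[Theorem 3]{Sta}, a simple real zero of $\zeta_E$ is a zero of the zeta function of an intermediate field of degree at most $2$ over $K$. That field is $K$, and $\zeta_K$ has no zero in $(0,1)$.
\end{proof}

Put $\ell=\log\log X$. A quantity is \emph{negligible} if it is $O(e^{-c\ell^3})$ for some $c>0$. An \emph{interval} is the set of primes of $\cP$ with norm in $(t,(1+\ell^{-2})t]$, where $t=e^{\ell^3}(1+\ell^{-2})^j$ for an integer $j\ge0$. It has $\asymp t/(\ell^2\log t)$ elements. We call it, and its primes, \emph{large} if $\log t\ge\ell^9$. A large interval is \emph{low} if $\log t\le e^{\ell/6}$, and \emph{high} if $\log t\ge e^{\ell/2}$.

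Let $p_1,\dots,p_n\in P$ be distinct. A \emph{word} is a monomial in noncommuting letters $Z_1,\dots,Z_n,Y$ in which no $Z_i$ is repeated. Consider power series over $\bF_3$ in these letters, with all other monomials set to zero. Let $\theta$ be the homomorphism from $\fF$ to the units of this ring given by $\tau_{p_i}\mapsto1+Z_i$ and $s\mapsto1+Y$, the other generators going to $1$. For words of length at least $2$ define the \emph{symbols}
\begin{align*}
\mu(WZ_i)&=\text{coefficient of $W$ in }\theta(F_{p_i}),\\
\mu(WY)&=-\,\text{coefficient of $W$ in }\theta(x).
\end{align*}
The symbol of a word depends only on those $p_i$ for which $Z_i$ occurs in it.

\begin{lemma}\label{cyclic}
If $a$ is a letter, then $\mu(Wa)-\mu(aW)$ is a polynomial in the symbols of shorter words. The polynomial does not depend on the primes.
\end{lemma}

\begin{proof}
Since $(1+Z_i)^3=1$ and $\theta(\rho_{p_i})^3=1$, applying $\theta$ to \eqref{identity} gives
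\[[1+Y,\theta(x)]\,\bigl(1+(\theta(x)-1)^3\bigr)^{-1}\prod_i[\theta(F_{p_i}),1+Z_i]=1,\]
with the product in the order of $P$. Take the coefficient of $aW$. The terms involving symbols of this length come from $\sum\mu(W'b)(W'b-bW')$, where $b$ runs over the letters. They contribute $\mu(aW)-\mu(Wa)$. All other terms involve only shorter words. (The polynomial may depend on the relative order of the $p_i$. We order $P$ by norm, so that this order is constant when the $p_i$ range over distinct intervals.)
\end{proof}

Fix $n\ge2$ and $0\le d\le3$. A \emph{top word} contains each $Z_i$ once and $Y$ exactly $d$ times. A function of $(p_1,\dots,p_n)$ is \emph{subordinate} if it is a function of the symbols of words of length less than $n+d$. A \emph{bracket} is an iterated Lie bracket $\cL$ of letters, containing each of $Z_2,\dots,Z_n$ once, $Y$ exactly $d$ times, and no $Z_1$. It defines a function $\mu_\cL$ on top words, invariant under rotation, by letting $\mu_\cL(WZ_1)$ be the coefficient of $W$ in $\cL$.

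\begin{theorem}\label{multilinear}
Let $P_1$ be a high interval and $P_2,\dots,P_n$ distinct low intervals, all contained in $P$. Let $\Theta$ be a linear form in the symbols of top words, and suppose that $\Theta(\mu_\cL)\ne0$ for some bracket $\cL$. Let $\Phi,f_1,\dots,f_n$ be functions bounded by $1$, with $\Phi$ subordinate and $f_i$ independent of $p_i$. Then
\[\frac1{|P_1|\cdots|P_n|}\sum_{\substack{p_i\in P_i\\ Np_i\equiv1\ (27)}}\Phi f_1\cdots f_n\,\zeta^{\Theta(\mu)}\]
is negligible, with constants depending only on $n$.
\end{theorem}

\begin{proof}
\emph{Reductions.} Let $\cA$ be the finite quotient algebra whose basis consists of the words without $Z_1$ and with at most $d$ letters $Y$. By Lemma \ref{cyclic} and induction on length, we may rotate every word containing all the $Z_i$ so that it ends in $Z_1$. This only changes $\Phi$. Expand $\Phi$ in additive characters, and absorb into $f_i$ the symbols of words missing $Z_i$. We are left with boundedly many averages $\Sigma$ of
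\[f_1\cdots f_n\,\zeta^{\Theta(\theta(F_{p_1}))}.\]
Here $\Theta$ is now a linear form on $\cA$, supported on words containing all of $Z_2,\dots,Z_n$. It still satisfies $\Theta(\cL)\ne0$, since only the coefficients of shorter words have changed.

Absorb the congruence on $p_1$ into $f_2$, and the other congruences into $f_1$. After splitting into boundedly many cases, we may assume the following.
\begin{itemize}
\item On the support of $f_1$, for each $i\ge2$, the image of $\theta(F_{p_i})$ in $\cA/(Z_i)$ is constant.
\item On the support of $f_2$, the image of $\theta(F_{p_1})$ in $\cA/(Z_2)$ is constant.
\end{itemize}
In each of these images the part involving only $Y$ is $(1+Y)^{3k_{p_i}}=1$, because $3\mid k_{p_i}$ and $d\le3$.

\emph{Cauchy--Schwarz.} Let $c=(p_i,p_i')_{3\le i\le n}$, with $p_i\ne p_i'$ in $P_i$. Define $\theta_c:\fF\to\cA^\times$ by
\[s\mapsto1+Y,\qquad\tau_{p_i}\mapsto1+Z_i,\qquad\tau_{p_i'}\mapsto1-Z_i\qquad(i\geq 3),\]
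the other generators going to $1$. Define $\theta_{c,p_2}$ by also sending $\tau_{p_2}$ to $1+Z_2$, and $\theta_{c,p_2,p_2'}$ by sending $\tau_{p_2'}$ to $1-Z_2$ as well. The coefficient of a word under one of these maps is the alternating sum of its coefficients under $\theta$, over the choices between $p_i$ and $p_i'$ for the doubled letters in that word.

Apply Cauchy--Schwarz once for each of $p_3,\dots,p_n$. This removes $f_3,\dots,f_n$, and the terms with some $p_i=p_i'$ are negligible. Up to a negligible error we obtain
\begin{equation}\label{CS}
|\Sigma|^{2^{n-2}}\le\bE_c\,\Bigl|\bE_{p_1,p_2}\,\tilde f_1(p_2)\tilde f_2(p_1)\,\zeta^{\Theta(\theta_{c,p_2}(F_{p_1}))}\Bigr| .
\end{equation}
Here $\bE$ denotes an average, and $\tilde f_i$ is a product of values of $f_i$ and $\bar f_i$ over the $2^{n-2}$ vertices of $c$.

\emph{The governing field.} Fix $c$ with $\tilde f_1\not\equiv0$. Let $p_2\ne p_2'$ lie in the support of $\tilde f_1$, and write $\theta'=\theta_{c,p_2,p_2'}$. Alternating sums of constants vanish. So $\theta'(F_p)\equiv1\pmod{Z_i}$ for $p\in\{p_i,p_i'\}$ and $i\ge2$. Hence $\theta'(F_p)$ commutes with $\theta'(\tau_p)$, and $\theta'(\rho_p)=1$. For all other $\pi$ we have $\theta'(\tau_\pi)=1$, and again $\theta'(\rho_\pi)=1$. Thus $\theta'$ factors through $G$. It cuts out a $3$-extension of bounded degree, unramified outside $\lambda$ and $2n-2$ low primes. The same argument shows that $\theta_c$ factors through $G$, and that $\theta_c(F_{p_1})=1$ whenever $\tilde f_2(p_1)\ne0$.

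The image of $\theta'$ is $\cG=\cG_1\rtimes\cG_0$, where $\cG_0$ is the image of $\theta_c$ and $\cG_1=\cG\cap(1+(Z_2))$ is abelian. The restriction of $\Theta$ to $\cG_1$ is a homomorphism. It is nonzero, because the iterated group commutator corresponding to $\cL$ equals $1+\cL$ in $\cA$. Therefore
\[\Phi_0(g)=1_{\cG_1}(g)\sum_{h\in\cG_0}\zeta^{\Theta(hgh^{-1})}\]
is a class function on $\cG$ of mean zero.

By Cauchy--Schwarz and positivity, the square of the absolute value in \eqref{CS} is at most
\[\frac1{|P_1|}\sum_{\fp:\ \theta_c(F_\fp)=1}\ \sum_{h\in\cG_0}\Bigl|\bE_{p_2}\,\tilde f_1(p_2)\,\zeta^{\Theta(h\theta_{c,p_2}(F_\fp)h^{-1})}\Bigr|^2 .\]
Here $\fp$ runs over all primes of $K$ with norm in the range of $P_1$, and $F_\fp\in\fF$ lifts a Frobenius element. When $\theta_c(F_\fp)=1$ we have
\[\theta_{c,p_2}(F_\fp)-\theta_{c,p_2'}(F_\fp)=\theta'(F_\fp)-1 .\]
Expand the square. The diagonal contributes $O(1/|P_2|)$. Each other pair in the support of $\tilde f_1$ gives the sum $|P_1|^{-1}\sum_\fp\Phi_0(\theta'(F_\fp))$. This is negligible by Lemma \ref{Cheb}, since $\log q\ll e^{\ell/6}$ and $\log t\ge e^{\ell/2}$.
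\end{proof}

\section{Distribution of the matrices}\label{Distribution}

Let $\cD(X)$ be the set of cubefree products of primes of $\cP$ whose radical has norm at most $X$. Our type determines $a$ and $b$, and we consider the $\alpha\in\zeta^a\lambda^b\cD(X)$ of that type. Put
\[\beta_m=\beta\prod_{j=1}^m(3^j-1)^{-1}.\]
These numbers sum to $1$, and they give the limiting distribution of the corank of a large uniform symmetric matrix over $\bF_3$ \cite{FG}.

\begin{theorem}\label{equidistribution}
Fix a type and $m\geq0$. As $X\to\infty$, the proportion of $\alpha$ for which $M_L$ has corank $m$ tends to $\beta_m$. Over these $\alpha$, the matrix $\BH$ becomes equidistributed in $\cH_m$ for Haar measure.
\end{theorem}

We first treat $M_L$, and then the finer congruence classes of $\BH$.

\subsection{Ranks of matrices}
A \emph{box} is obtained by fixing the prime factors of norm at most $e^{\ell^3}$, letting the other prime factors range over distinct intervals, and fixing all exponents. Within a box we identify the sets $T$ with a fixed set of \emph{positions}. A box is \emph{good} if it lies in $\cD(X)$ and has $r\le\ell^{5/4}$ prime factors, of which at most $\sqrt\ell$ are not large, at least $\ell/10$ are low, and at least $\ell/10$ are high.

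\begin{lemma}\label{boxes}
We have $|\cD(X)|\sim cX(\log X)^{-1/3}$ for some $c>0$. The good boxes are disjoint and cover a proportion $1-o(1)$ of $\cD(X)$.
\end{lemma}

\begin{proof}
The series $\prod_{\pi\in\cP}(1+2N\pi^{-s})$ is $\zeta_{\bQ(\zeta_9)}(s)^{2/3}$ times an Euler product converging absolutely for $\Re s>1/2$. The Selberg--Delange method \cite{Ten} gives the asymptotic formula.

Let $\fa$ be a product of one or two distinct primes of $\cP$. By this formula, the proportion of $\cD(X)$ divisible by $\fa$ is
\[\ll\frac1{N\fa}\Bigl(\frac{\log X}{\log(2X/N\fa)}\Bigr)^{1/3}.\]
It is $(1+o(1))\prod_{\pi\mid\fa}2/N\pi$ when these primes have norms between $e^{\ell^3}$ and $X^{1/\ell}$. So the mean number of prime factors is $O(\ell)$, and the mean number that are not large is $O(\log\ell)$. Markov's inequality gives the two upper bounds. By Chebyshev's inequality there are almost always $(1/9+o(1))\ell$ low factors and at least $(1/3+o(1))\ell$ high ones. The proportion with two prime factors in one interval is $O(\ell^{-2})$. Finally $(1+\ell^{-2})^r=1+o(1)$, so boxes that are only partly contained in $\cD(X)$ account for a proportion $o(1)$.
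\end{proof}

Fix a good box. All estimates below are uniform in the box. The \emph{residue data} of $\alpha$ are the elements $l_{\pi\pi'}=l_{\pi'\pi}$, $l_{\lambda\pi}$ and $k_\pi \bmod 3$ of $\bF_3$, for distinct prime factors $\pi,\pi'\in\cP$ of $\alpha$.

\begin{lemma}\label{residue}
Up to a negligible error in total variation, the residue data involving a large position are independent and uniform, and are independent of the remaining residue data.
\end{lemma}

\begin{proof}
We recall the standard bilinear bound. If $\pi,\pi'\in\cP$ have norms at most $M,N$ respectively, with $M\ge N$, and the coefficients are bounded by $1$, then
\begin{equation}\label{bilinear}
\sum_{\pi,\pi'}b_\pi b'_{\pi'}(\pi/\pi')_3\ll MN^{7/8}.
\end{equation}
Indeed, H\"older's inequality bounds the fourth power of the sum by $O(N^3)$ times a similar sum, in which $\pi$ is replaced by an integer of norm at most $M^4$ with bounded coefficient. Apply Cauchy--Schwarz in that integer. A nonprincipal character modulo $\pi'\pi''$ has sum $O(M^2N)$ over this range. So the square of the new sum is $\ll M^4(NM^4+N^3M^2)\ll NM^8$, and \eqref{bilinear} follows. By cubic reciprocity the roles of $\pi$ and $\pi'$ can be exchanged.

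The residue data have $e^{O(r^2)}$ characters, and $r^2=o(\ell^3)$. So it suffices to show that each character involving a large position has negligible mean. Suppose first that it involves $l_{\pi\pi'}$, where $\pi$ is large and $\pi'$ also varies in an interval. Fix the other primes and apply \eqref{bilinear}. The saving $e^{-\ell^3/8}$ absorbs the loss $e^{O(\ell)}$ from the sizes of the intervals.

Otherwise fix all primes except a large prime $\pi$ that is involved. As a function of $\pi$, the character is a constant times a nontrivial character of $\Gal(K(\zeta_{27},\sqrt[3]\gamma)/K(\zeta_9))$. Here $\gamma$ is composed of $\lambda$ and prime factors of norm at most $e^{\ell^3}$. Lemma \ref{Cheb} applies, with $\log q\ll\ell^{7/2}$ and $\log t\ge\ell^9$.
\end{proof}

Prescribing the type fixes $\sum e_\pi l_{\lambda\pi}$. This selects a proportion $1/3+o(1)$ of the box, and it determines $l_{\lambda v_0}$ in terms of the other data. We condition on it from now on.

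\begin{lemma}\label{ranks}
The matrix $M_L$ has corank $m$ with probability $\beta_m+o(1)$. Conditionally on this event:
\begin{enumerate}
\item[(a)] $\sum e_vk_v\bmod3$ and the entries $\BH_{*j}\bmod\fm$, $j\in Q$, are asymptotically independent and uniform;
\item[(b)] with probability $1-o(1)$, every pattern occurs at $\gg_m\ell$ low positions and at $\gg_m\ell$ high positions $v\in T'\setminus Q$ with $3\mid k_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the uniform model of Lemma \ref{residue}. Condition on the principal block of $M_L$ at the positions that are not large, including $\lambda$ if $\lambda\in T$. This block has size $O(\sqrt\ell)$. By \eqref{entries} the other entries are independent and uniform, subject to symmetry; the diagonal is randomized by the $l_{vv_0}$. At the large positions of $T'$, the $k_v\bmod 3$ are uniform and independent of $M_L$. For a special type we have $\lambda\notin T$, and the same holds jointly with the coordinates of $h$.

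Eliminate a maximal nondegenerate part of the fixed block. This leaves a uniform symmetric matrix with a zero principal block of size $O(\sqrt\ell)$. With probability $1-o(1)$ the rows through the zero block are independent. Eliminating them against equally many other indices leaves a uniform symmetric matrix of size tending to infinity, with the same corank. This proves the first assertion.

Let $I$ be the set of low positions, or the set of high positions, in $T'$ with $3\mid k_v$. Almost always $|I|\ge\ell/40$. Consider the pairs $(u,c)\ne(0,0)$ in $\bF_3^{T'}\times\bF_3$ for which $M_Lu+ch$ has at most $m$ nonzero entries; for an ordinary type take $c=0$. If $u$ vanishes at all large positions, then the large coordinates of $M_Lu+ch$ are uniform. The expected number of such pairs is therefore $r^m3^{O(\sqrt\ell)-\ell/10}=o(1)$. For every other $u$, the vector $M_Lu$ is uniform. By Hoeffding's inequality, the expected number of pairs with $|\sum_{v\in I}\zeta^{u_v}|>|I|^{2/3}$ is then $O(r^me^{-c'\ell^{1/3}})=o(1)$.

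Every nontrivial linear combination of the coordinates of the pattern gives such a pair $(u,c)$. So Fourier inversion proves (b). Also $\ker M_L$ almost always injects into the large coordinates. Modulo $\fm$, the $\BH_{*j}$ are the products of $h$ with a basis of this kernel, which gives (a).
\end{proof}

\subsection{Equidistribution of $\BH$}
To prove Theorem \ref{equidistribution} it remains to show that every nontrivial character $\Xi$ of $\cH_m$ has mean $o(1)$ on the matrices $\BH$ arising from our box.

\emph{A filtration.} Put $\fa_b=\Lambda$ for $b\le0$, $\fa_1=\fm$, and $\fa_b=\varpi\Lambda$ for $b\ge2$. For a matrix entry let $\iota\in\{0,1,2\}$ be the number of its two indices that equal $\infty$. For $n\ge2$ and $0\le d\le4$, let $J(n,d)$ denote the matrices whose entries lie in
\[J_\iota(n,d)=\varpi^{n-2+\iota}\fa_{d-\iota}.\]
Since $J(n,4)=J(n+1,0)$, these groups decrease to $0$ in lexicographic order.

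The image of $\cH_m$ modulo $J(2,1)$ records only the $\BH_{*j}$ modulo $\fm$ and $H_{\infty\infty}$ modulo $\varpi^2$; the latter is a multiple of $\varpi y$. If $\Xi$ factors through this image, then Lemmas \ref{corner} and \ref{ranks}(a) finish the proof. Otherwise there are $n\ge2$ and $d\le3$, with $n+d\ge3$, such that $\Xi$ is nontrivial on $\cH_m\cap J$ and trivial on $\cH_m\cap J^+$. Here $J=J(n,d)$ and $J^+=J(n,d+1)$. Extend $\Xi$ to all matrices of this format, trivially on $J^+$.

Fix residue data of corank $m$ satisfying Lemma \ref{ranks}(b). There are $e^{O(r^2)}$ choices. It suffices to show that the sum of $\Xi(\BH)$ over the $\alpha$ with these data, divided by the size of the box, is negligible. We shall choose one high position, labelled $1$, and $n-1$ low positions, labelled $2,\dots,n$. They lie in $T'\setminus Q$, satisfy $3\mid k_v$, and have patterns to be specified. We fix the primes at all other positions and let $p_1,\dots,p_n$ vary. In particular $\Gamma'$ is fixed.

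\emph{Linearization.} We have
\[\fm J_\iota\subset J_\iota^+,\qquad\varpi J_\iota=J^+_{\iota+1},\qquad J_{\iota+1}\subset J_\iota^+ .\]
Consider a matrix whose entries linking $\infty$ to other indices are divisible by $\varpi$. By these relations, multiplication by it preserves $J$ and $J^+$, and the effect on $J/J^+$ depends only on its reduction modulo $\fm$.

Let $U_0,V_0$ be the lifts of the reductions of $U,V$ with entries in $\{0,\pm1\}$. They depend only on the residue data. Suppose that two tuples of primes with our data give matrices $\BA\equiv\BA'\pmod J$. Their Schur complements satisfy the exact identity $\BB'-\BB=U(\BA'-\BA)V'$, where $U$ belongs to $\BA$ and $V'$ to $\BA'$. The matrices $B^\dagger\Gamma'$ and $\Gamma'B'$ have entries in $\fm^2\subset\varpi\Lambda$. So \eqref{defH} gives
\[\BH'-\BH\equiv U_0(\BA'-\BA)V_0\pmod{J^+}.\]
Hence
\begin{equation}\label{linearized}
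\Xi(\BH)=\Phi_1(\BA\bmod J)\;\Xi(U_0\BA V_0),
\end{equation}
where $\Phi_1$ is a function bounded by $1$ on a group of order $e^{O(r^2)}$.

\emph{Expansion of $\BA$.} Let $\varepsilon(g_1\cdots g_k;g)\in\bZ_3$ be the coefficient of $(g_1-1)\cdots(g_k-1)$ in the Magnus expansion of $g\in\fF$, where the $g_i$ are generators. For every $\Lambda$-valued cocycle,
\[\phi(g)=\sum_{k\ge1}\sum_{g_1,\dots,g_k}\varepsilon(g_1\cdots g_k;g)\,(\Psi(g_1)-1)\cdots(\Psi(g_{k-1})-1)\,\phi(g_k).\]
Substitute this in \eqref{forms}. Each term depends only on the primes at the position of its row and at the positions of $g_1,\dots,g_k$. The additional diagonal term in \eqref{forms} depends on a single prime, since $\chi(F_v)$ is fixed by the residue data.

Consider a term that involves all of the positions $1,\dots,n$. At least $n-2+\iota$ of $g_1,\dots,g_{k-1}$ are generators $\tau_v$, and each contributes a factor $\varpi$. If there are more, the term lies in $J^+$. This always happens in the row $*$. If there are exactly $n-2+\iota$, then each of the $n$ positions occurs exactly once and no other position occurs. The Magnus coefficient then reduces to a symbol, up to the sign in the definition of $\mu(WY)$. Each $s$ among $g_1,\dots,g_{k-1}$ contributes $y$ modulo $\varpi$. If the word of the symbol has more than $d$ letters $Y$, the term lies in $J^+$. If it has fewer, the term is subordinate modulo $J^+$. Therefore
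\begin{equation}\label{expansion}
\BA\equiv\BA_1+\dots+\BA_n+\BA_{\rm sub}+\BA_{\rm top}(\mu)\pmod{J^+},
\end{equation}
where $\BA_i$ is independent of $p_i$, $\BA_{\rm sub}$ is subordinate, and $\BA_{\rm top}(\mu)\in J$ is as follows. Label the positions $1,\dots,n,\infty$ by the letters $Z_1,\dots,Z_n,Y$. If $d-\iota\in\{0,1\}$, the entry in row $a$ and column $b$ is
\begin{equation}\label{top}
-e_1\cdots e_n\,\varpi^{n-2+\iota}y^{d-\iota}\sum_{W:\ Wba\text{ top}}\mu(Wba).
\end{equation}
All other entries are zero.

Define the linear form $\Theta$ by $\zeta^{\Theta(\mu)}=\Xi(U_0\BA_{\rm top}(\mu)V_0)$. Expand $\Phi_1$ in characters, and insert \eqref{expansion} into \eqref{linearized}. The indicator function of our residue data is a product of functions of single primes and of the symbols $l_{p_ip_j}=\mu(Z_jZ_i)$. These symbols are subordinate, since $n+d\ge3$. So our sum is a combination, with bounded coefficients, of $e^{O(r^2)}$ sums of the shape in Theorem \ref{multilinear}. It is negligible, provided that $\Theta(\mu_\cL)\ne0$ for some bracket $\cL$.

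\emph{Choice of patterns.} Reversing words multiplies $\mu_\cL$ by $(-1)^{n+d}$. The involution $\dagger$ multiplies $\varpi^{n-2+\iota}y^{d-\iota}$ by the same sign, modulo $J_\iota^+$. Hence $U_0\BA_{\rm top}(\mu_\cL)V_0$ defines an element of $(\cH_m\cap J)/(\cH_m\cap J^+)$. Up to sign, it depends only on $\cL$ and on the patterns of the $n$ positions. By Lemma \ref{ranks}(b) all patterns are available, so it is enough to show that these elements span the quotient. We give the positions $3,\dots,n$ the pattern zero, and we omit the scalar factor in \eqref{top}.

\emph{The entry with $\iota=2$.} It contributes to the quotient only if $d\in\{2,3\}$ and $n+d$ is even. Take all patterns zero, so that only this entry survives, and take
\[\cL=[Y,\cM],\qquad\cM=\ad(Y)^{d-2}\ad(Z_n)\cdots\ad(Z_3)[Y,Z_2].\]
The sum $\sum_W\mu_\cL(WYY)$ counts the words of $\cL$, weighted by their coefficients and by the number of occurrences of $YY$. The occurrences inside $\cM$ cancel in $Y\cM-\cM Y$. What remains is the sum of the coefficients of the words of $\cM$ beginning with $Y$, minus the sum for those ending with $Y$. For $[Y,Z_2]$ these two sums are $1$ and $-1$. Each further $\ad$ negates the first and preserves the second, because the coefficients of a commutator sum to zero. The result is $(-1)^{n+d}+1=2\ne0$.

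\emph{The entries with $\iota=1$.} They contribute only if $d\in\{1,2\}$. Give position $2$ the pattern zero, and take
\[\cL=\ad(Y)^{d-1}\ad(Z_n)\cdots\ad(Z_2)Y .\]
The entries with $\iota=0$ vanish. The coefficients of the words of $\cL$ ending in $Y$ sum to $1$. So, outside the row $\infty$, the column $\infty$ is the arbitrary vector $(a_1,g_1)$.

\emph{The entries with $\iota=0$.} They contribute only if $d\in\{0,1\}$. Take
\[\cL=\ad(Y)^d\ad(Z_n)\cdots\ad(Z_3)Z_2 .\]
Exactly one word of $\cL$ ends in $Z_2$, with coefficient $1$. So these entries form the matrix
\[\binom{a_1}{g_1}a_2^{\mathsf T}+(-1)^{n+d}\binom{a_2}{g_2}a_1^{\mathsf T}.\]
Such matrices span all those consisting of a $(-1)^{n+d}$-symmetric $Q\times Q$ block and an arbitrary row $*$.

The three families are triangular with respect to $\iota$, so together they span the quotient. This proves Theorem \ref{equidistribution}. \qed

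\section{Proof of Theorem \ref{Main}}\label{Proof}

A Hermitian matrix over $\Lambda$ is determined by its first coordinate. Unwinding the definition of $\cH_m$, we find that the first coordinate of a Haar random $H$ is
\begin{equation}\label{model}
\varpi\begin{pmatrix}C&c\\b&\varpi e\end{pmatrix},\qquad C\equiv-C^{\mathsf T}\bmod\varpi,\qquad b\equiv-\bar c^{\,\mathsf T}\bmod\varpi^2 .
\end{equation}
Here $C$ is an $m\times m$ matrix, and $C,c,b,e$ are Haar distributed over $R$ subject to these two congruences. The criterion of Corollary \ref{matrixcriterion} is locally constant outside a closed null set, where a determinant vanishes. Since $\sum\beta_m=1$, Theorem \ref{equidistribution} allows us to compute all densities in this model.

\begin{lemma}\label{line}
Let $N$ be a $(k+1)\times k$ matrix over $R$, Haar distributed subject to a given reduction $\bar N$ modulo $\varpi$. Its left kernel almost surely has rank one, and it reduces to a uniformly distributed line in the left kernel of $\bar N$.
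\end{lemma}

\begin{proof}
The first assertion is clear. The group of $g\in\mathrm{GL}_{k+1}(R)$ with $g\bar N=\bar N$ preserves the measure and permutes these lines transitively.
\end{proof}

Let $m$ be a random variable with distribution $(\beta_m)$. Let $j$ be the corank of a uniform alternating $m\times m$ matrix over $\bF_3$, with conditional distribution $P(j\mid m)$. Put
\[\gamma_j=\frac2{3^{j+1}-1}.\]
Counting the pairs of an alternating matrix and a nonzero vector in its kernel gives
\[(3^{j+1}-1)P(j+1\mid m+1)=(3^{m+1}-1)3^{-m}P(j\mid m).\]
So, for every nonnegative function $f$,
\begin{equation}\label{shift}
\bE\bigl[3^{-m}f(m,j)\bigr]=\bE\bigl[1_{j\geq1}(3^j-1)f(m-1,j-1)\bigr].
\end{equation}
We have $P(0\mid 2k)=\prod_{i=1}^k(1-3^{1-2i})$, and $P(0\mid m)=0$ for odd $m$. Comparison with \eqref{constants} gives
\begin{equation}\label{zi}
z_i=\bE\bigl[3^{-im}1_{j=0}\bigr].
\end{equation}

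\begin{proof}[Proof of Theorem \ref{Main}]
Consider any ordinary type. By Corollary \ref{matrixcriterion}, solubility means that $b$ lies in the row span of $\varpi C$. Equivalently, the left kernel of $\binom Cb$ reduces to the line through $(0,\dots,0,1)$. This requires $b\equiv0\pmod\varpi$, which has probability $3^{-m}$. In that case the left kernel of the reduced matrix has dimension $j+1$, where $j$ is the corank of $C$ modulo $\varpi$. By Lemma \ref{line}, the probability of solubility given $m$ is
\begin{equation}\label{pm}
p_m=3^{-m}\sum_jP(j\mid m)\gamma_j .
\end{equation}
By \eqref{shift} and \eqref{zi}, the density for this type is
\[\bE[3^{-m}\gamma_j]=2\,\bE[1_{j\ge1}]=2-2z_0=\delta .\]
The fields in $S(X)$ have the ordinary types $1,\eta,\eta^2$, and $D_{L/K}$ is the square of the radical of $\alpha$. The theorem follows.
\end{proof}

\section{Comparison with the negative Pell equation}\label{Differences}

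\subsection{The failure of Stevenhagen's model}
If $C$ in \eqref{model} were unconstrained, Lemma \ref{line} would give $p_m=\gamma_m$, and the density would be $2-2\beta$. The discrepancy is thus entirely due to $C$ being alternating modulo $\varpi$. For $m=1$ it forces $\varpi\mid C$, which accounts for the missing class group observed in \cite[Section 6.1]{KX}, and it gives $p_1=1/12$ in place of $1/4$.

Our theorem says nothing about a fixed number of prime factors. Still, among fields with two prime factors one expects $m=1$ a third of the time. The model then predicts a soluble proportion $1/36$ with $m=1$, which is the numerical value reported in \cite[Section 2.3]{KX}.

\subsection{Ramification at $\lambda$}
Section \ref{Proof} covers all ordinary types, whether ramified or not. The special types, for which the completion of $L$ is $K_\lambda(\zeta_9)$, have a different density.

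\begin{theorem}\label{Main2}
The $\zeta_3$-Pell equation is soluble with density $\delta$ within each ordinary type, and with density
\[\delta'=\frac{34-32z_{-1}}9=0.65020\ldots\]
within each special type. Consequently
\[\lim_{X\to\infty}\frac{|S^{\zeta_3}_\lambda(X)|}{|S_\lambda(X)|}=\frac{91\delta+2\delta'}{93}=0.66831\ldots.\]
\end{theorem}

\begin{proof}
Take a special type, and divide the column $\infty$ by $\varpi$. By Corollary \ref{matrixcriterion} and \eqref{model}, solubility means that the last row of
\[N=\begin{pmatrix}\varpi C&c\\b&e\end{pmatrix}\]
lies in the span of the other rows and of an independent Haar random vector $f\in R^{m+1}$. Normalize $|\varpi|=1/3$. A Haar random vector lies in the row span of a square matrix with probability $|\det|$, so $p_m$ is the mean of $|\det\varpi C|$.

Suppose that, modulo $\varpi$, the last row of $N$ is outside the span of the others. Then solubility means that $f$ is a unit multiple of the last row modulo the other rows. This has probability $\frac23|\det N|$. It applies in the first two of the following three cases.

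\emph{Case 1: $c\not\equiv0\pmod\varpi$.} This has probability $1-3^{-m}$. The model is invariant under $(C,c,b)\mapsto(gC\bar g^{\mathsf T},gc,b\bar g^{\mathsf T})$ for $g\in\mathrm{GL}_m(R)$, so we may take $c$ to be the first basis vector. The block of $N$ on the first and last indices is invertible. Its Schur complement is $\varpi C'$ plus an independent multiple of $\varpi^2$, where $C'$ is the remaining block of $C$. So the conditional probability of solubility is $\frac23p_{m-1}$.

\emph{Case 2: $c\equiv0$ and $e\not\equiv0\pmod\varpi$.} This has probability $\frac233^{-m}$. Eliminating $e$ in the same way gives the conditional probability $\frac23p_m$.

\emph{Case 3: $c\equiv0$ and $e\equiv0\pmod\varpi$.} This has probability $\vartheta=3^{-m-1}$. Now $N=\varpi N'$, where $N'$ is Haar distributed subject to
\[N'\equiv\begin{pmatrix}C&c'\\c'^{\mathsf T}&e'\end{pmatrix}\pmod\varpi,\]
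with $c',e'$ uniform. Put $f'=f$ if $f$ is primitive, and $f'=f/\varpi$ otherwise. Solubility means that the last row of $N'$ lies in the span of its other rows and $f'$. The reduction of $f'$ takes each nonzero value with probability $\vartheta(1+\vartheta)$, and the value zero with probability $\vartheta^2$. Given its reduction, $f'$ is Haar distributed.

Apply Lemma \ref{line} to $\binom{N'}{f'}$. If the condition fails modulo $\varpi$, there is no solution. If it holds, and the reduced matrix has left kernel of dimension $k+1$, the probability of solubility is $3^k\gamma_k$.

Now let $k$ be the corank of $N'$ modulo $\varpi$. Call its last row \emph{dependent} if it lies in the span of the others modulo $\varpi$. If the last row is not dependent, then $2\cdot3^{m-k}$ reductions of $f'$ are admissible, and the probability of solubility is $\frac23(1+\vartheta)\gamma_k$. If it is dependent, then $f'$ reduces into the row space with probability $\rho=3^{-k}(1+\vartheta)-\vartheta$, and the probability of solubility is
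\[\rho\,3^k\gamma_k+(1-\rho)3^{k-1}\gamma_{k-1}=\tfrac23+\bigl(1+\tfrac23\vartheta\bigr)\gamma_k .\]

Let $j$ be the corank of $C$ modulo $\varpi$. Since $C$ is alternating modulo $\varpi$, there are three possibilities for the reduction of $N'$:
\[\begin{array}{l|c|c|l}
&\text{probability}&k&\text{last row}\\\hline
c'\notin\operatorname{im}C&1-3^{-j}&j-1&\text{not dependent}\\
c'\in\operatorname{im}C,\ e'\ne0&2\cdot3^{-j-1}&j&\text{not dependent}\\
c'\in\operatorname{im}C,\ e'=0&3^{-j-1}&j+1&\text{dependent}
\end{array}\]
Adding the three contributions, and using $3^{-j-1}(\gamma_j+2)=\gamma_j$, we find that the conditional probability in Case 3, given $j$, is
\[\tfrac43(1+\vartheta)(\gamma_j-1_{j=0})+(3+2\vartheta)\gamma_{j+1}.\]

We now sum over $m$. By \eqref{pm} and the relation $\beta_m(3^m-1)=\beta_{m-1}$, Cases 1 and 2 together contribute $\frac23\bE[9^{-m}\gamma_j]$. Therefore
\[\delta'=\tfrac{22}{27}\bE[9^{-m}\gamma_j]+\tfrac49(\delta-z_1)-\tfrac4{27}z_2+\bE[3^{-m}\gamma_{j+1}]+\tfrac29\bE[9^{-m}\gamma_{j+1}].\]
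The same relation gives $\bE[3^m]=2$ and $\bE[3^{-m}]=3/4$. From \eqref{shift}, \eqref{zi} and $(3^j-1)\gamma_j=\frac23(1-\gamma_j)$ we obtain
\begin{align*}
\bE[9^{-m}\gamma_j]&=6\bigl(\tfrac34-z_1\bigr),&\bE[\gamma_j]&=\tfrac23(2-z_{-1}),\\
\bE[9^{-m}\gamma_{j+1}]&=2\bigl(\tfrac34-\delta\bigr),&\bE[3^{-m}\gamma_{j+1}]&=\tfrac23\bigl(1-\bE[\gamma_j]\bigr).
\end{align*}
Hence
\[\delta'=\tfrac{34}9+\tfrac49z_{-1}-\tfrac{16}3z_1-\tfrac4{27}z_2 .\]
By \eqref{constants} we have $z_{i-1}-z_i=3^{-2i-1}z_{i+1}$, so $z_{-1}=\frac43z_1+\frac1{27}z_2$. This gives the stated value of $\delta'$.

Finally, the exponent of $\lambda$ in the conductor of $L/K$ is $0$ for the three unramified types. It is $3$ for the six other types with $\lambda\nmid\alpha$, and $4$ for the eighteen types with $\lambda\mid\alpha$. By Lemmas \ref{boxes} and \ref{residue}, a type with exponent $f$ has relative weight $3^{-f}$ in $S_\lambda(X)$. The total weight is $31/9$, and the two special types have weight $2/27$. They therefore make up $2/93$ of the family.
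\end{proof}

\end{document}
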